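\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the non-uniform Baranyai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranyai's Theorem partitions the $k$-subsets of an $n$-element set into perfect matchings whenever $k$ divides $n$. Brouwer and Tijdeman, and later He, Huang and Ma, found all $n,k$ for which the family $K_n^{\le k}$ of non-empty subsets of size at most $k$ has such a partition. In this paper, we give a short and self-contained proof of their characterization. One double count excludes all the impossible pairs $(n,k)$, and two simple packing procedures give all the constructions.
\end{abstract}

\section{Introduction}\label{sec_intro}
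A \textit{$1$-factor} of a hypergraph is a set of edges that partitions its vertex set. The hypergraph is \textit{$1$-factorable} if its edges can be split into $1$-factors, and such a splitting is a \textit{$1$-factorization}. The basic result on this notion concerns the hypergraph $K_n^k$ formed by the $k$-subsets of $[n]=\{1,\dots,n\}$.

\begin{theorem}[Baranyai \cite{Baranyai}]
If $k$ divides $n$, then $K_n^k$ is $1$-factorable.
\end{theorem}

Let $K_n^{\le k}$ be the hypergraph on $[n]$ whose edges are the non-empty sets of size at most $k$. Berge and Johnson \cite{BJ,Johnson} asked when it is $1$-factorable, and Brouwer and Tijdeman \cite{BT} answered the question in 1981. He, Huang and Ma \cite{HHM} proved the characterization again, in the form below. Other unions of levels are treated in \cite{Bahmanian,BT,GL,HHM}.

\begin{theorem}[\cite{BT,HHM}]\label{thm_main}
Let $n,k$ be positive integers with $k<n/2$. Then $K_n^{\le k}$ is $1$-factorable exactly when\\
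(i) $n\equiv 0 \pmod k$ and $n\ge k(k-2)$, or\\
(ii) $n\equiv -1 \pmod k$ and $n\ge k(\lceil \frac{k}{2}\rceil -1)-1$.
\end{theorem}

Larger values of $k$ are covered by a companion statement, in which the edgeless hypergraph $K_n^{\le 0}$ counts as $1$-factorable.

\begin{theorem}[\cite{HHM}]\label{thm_equiv}
If $n/2\le k\le n-1$, then either both or neither of $K_n^{\le k}$ and $K_n^{\le n-k-1}$ are $1$-factorable.
\end{theorem}

The purpose of this paper is a simpler proof of Theorem \ref{thm_main}. In \cite{HHM}, necessity is obtained from four families of Farkas certificates, which are verified by a case analysis and a number of numerical checks. Sufficiency uses Kummer's Theorem and, for odd $k$, a large system of equations that is solved in an appendix. We replace all the certificates by one count, which explains the congruence and both thresholds at once. In the constructions we place only some of the edges deliberately, and the remaining ones fit because the totals are right. No small case is checked separately, and no result is quoted without proof.

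Several ingredients come from earlier work. The reduction to a problem about edge sizes is due to Baranyai; see also \cite[p.~242]{BT} and \cite[Theorem 2.2]{HHM}. We prove it by an exchange argument in the spirit of Bryant \cite{Bryant}. The zero-sum blocks in Lemma \ref{lem_zero} are a classical device, which Gao and Li \cite{GL} applied, together with Pascal's identity, to unions of levels with $n\ge 2k^3-1$. Looking for $1$-factors with $\lceil n/k\rceil$ or $\lceil n/k\rceil+1$ edges, as in Lemma \ref{lem_minus}, and splitting off a smaller $K_n^{\le h}$ are ideas used in \cite{HHM} for odd $k$. Our contribution is the uniform count in Lemma \ref{lem_nec} and the placement by parity in Lemma \ref{lem_minus}. We know the twenty-page paper \cite{BT} only from its opening and from the accounts in \cite{Bahmanian,GL}, so individual steps may have counterparts there.

Section \ref{sec_reduction} turns the problem into one of bin packing. Section \ref{sec_solve} decides when a packing exists and deduces both theorems. We close with two remarks in Section \ref{sec_concluding}.

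\section{A reduction using exchanges}\label{sec_reduction}
A \textit{packing} of $K_n^{\le k}$ is a partition of its edges into classes, called \textit{bins}, such that the sizes of the edges in each bin add up to $n$. Edges in the same bin are allowed to intersect. Since $i\binom ni=n\binom{n-1}{i-1}$, the total size of all edges is $nM_k$, where
$$M_k=\sum_{i=1}^k\binom{n-1}{i-1}$$
is the number of edges containing a given vertex. Every $1$-factorization is a packing, and the converse holds up to rearrangement.

\begin{theorem}\label{thm_reduction}
Any packing of $K_n^{\le k}$ can be turned into a $1$-factorization by repeatedly exchanging edges of equal size between bins.
\end{theorem}

\begin{proof}
Let $\deg_B(v)$ be the number of edges in the bin $B$ that contain $v$. It suffices to show that, as long as some bin $A$ is not a $1$-factor, exchanges can decrease the non-negative integer $\Phi=\sum_B\sum_v\deg_B(v)^2$.

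The degrees in $A$ have average $1$, so there are vertices $v,w$ with $\deg_A(v)\ge2$ and $\deg_A(w)=0$. Form a directed multigraph on the bins, with loops allowed: for every $S\subseteq[n]\setminus\{v,w\}$ with $|S|\le k-1$, draw an arc from the bin of $S\cup\{v\}$ to the bin of $S\cup\{w\}$. At a bin $B$, the outdegree minus the indegree equals $e(B)=\deg_B(v)-\deg_B(w)$. As $e(A)\ge2$, a maximal directed trail starting at $A$ ends at a bin $Z$ with $e(Z)\le-1$.

For every arc of this trail, exchange the two edges that define it. The effects cancel at all intermediate visits. Thus the only changes of degrees are that one unit moves from $v$ to $w$ in $A$, and one unit moves from $w$ to $v$ in $Z$. Hence $\Phi$ changes by $(2-2e(A))+(2+2e(Z))\le-2$.
\end{proof}

\section{Finding packings}\label{sec_solve}
In the three lemmas of this section we assume $n>2k$ and write
$$n=qk-s,\qquad 0\le s\le k-1,$$
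so that $q\ge3$. In this notation, ``(i) or (ii)'' in Theorem \ref{thm_main} becomes
\begin{equation}\label{eq_condition}
s\le 1\quad\text{and}\quad (s+1)q\ge k-2.
\end{equation}
We will use the ratio
\begin{equation}\label{eq_ratio}
\binom ni\Big/\binom n{i-1}=\frac{n+1}{i}-1
\end{equation}
and the following consequence of Pascal's identity $\binom ni=\binom{n-1}{i-1}+\binom{n-1}{i}$:
\begin{equation}\label{eq_pascal}
\sum_{i=1}^{h-1}\binom ni=2M_h-\binom{n-1}{h-1}-1.
\end{equation}

\subsection{Necessary condition}
The idea is to find a size $h$ such that $M_h$ of the $1$-factors need an edge smaller than $h$. By \eqref{eq_pascal}, many of them can have only one such edge. That edge is then forced to be very small, and there are too few very small edges.

\begin{lemma}\label{lem_nec}
If \eqref{eq_condition} fails, then $K_n^{\le k}$ is not $1$-factorable.
\end{lemma}

\begin{proof}
Define
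$$(h,p,r)=\begin{cases}
(k,\ q-1,\ k-s) & \text{if } s\ge2,\\
(k-s-1,\ q,\ (s+1)q-s) & \text{if } s\le1 \text{ and } (s+1)q\le k-3.
\end{cases}$$
In both cases $p\ge2$ and
$$n=ph+r,\qquad 1\le r\le h-2,\qquad (p-1)k+h<n.$$
Call an edge \textit{small} if its size is less than $h$.

Suppose there is a $1$-factorization, and consider the $M_h$ factors in which the edge containing vertex $1$ has size at most $h$. Each of them has at least $p+1$ edges, because $(p-1)k+h<n$. Each of them therefore has a small edge, because $(p+1)h>n$. Let $X$ of these factors have exactly one small edge. Then there are at least $2M_h-X$ small edges, and \eqref{eq_pascal} gives
$$X>\binom{n-1}{h-1}.$$

In a factor counted by $X$, the small edge has size at most $n-ph=r$. If $h=k$, then all the other edges have size $k$, so this size is exactly $r$ and $X\le\binom nr$. If $h<k$, then $p\ge3$ and $n\ge3r$, so \eqref{eq_ratio} gives $X\le\sum_{i=1}^r\binom ni\le2\binom nr$. Either way, $X\le(p-1)\binom nr$. On the other hand, since $r+1\le h-1\le(n-1)/2$,
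$$\binom{n-1}{h-1}\ge\binom{n-1}{r+1}=\frac{ph}{n}\cdot\frac{ph-1}{r+1}\binom nr\ge\frac{p}{p+1}\cdot p\binom nr>(p-1)\binom nr .$$
This is a contradiction.
\end{proof}

\subsection{Sufficient condition}
The next two lemmas construct packings when the second inequality in \eqref{eq_condition} is strict. The case of equality will follow from Lemma \ref{lem_minus}.

\begin{lemma}\label{lem_zero}
If $n=qk$ and $q\ge k-1$, then $K_n^{\le k}$ has a packing.
\end{lemma}

\begin{proof}
The edges of size less than $k$ have total size $nM_k-k\binom nk$, a multiple of $k$. Partition them into as many non-empty blocks as possible so that the total size of each block is a multiple of $k$. Every block has at least two edges, so by \eqref{eq_pascal} there are at most $M_k$ blocks. Every block also has at most $k$ edges. Indeed, if its sizes were $a_1,\dots,a_m$ with $m>k$, then two of the sums $0,a_1,a_1+a_2,\dots,a_1+\dots+a_k$ would agree modulo $k$, and the block could be split. So each block has total size at most $k(k-1)\le n$.

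Take $M_k$ bins and put the blocks into different ones. The room left in each bin is a multiple of $k$, and the total room left is $k\binom nk$. The $k$-sets fill it exactly.
\end{proof}

\begin{lemma}\label{lem_minus}
If $n=qk-1$, $k\ge2$ and $2q\ge k-1$, then $K_n^{\le k}$ has a packing.
\end{lemma}

\begin{proof}
The \textit{deficit} of an edge $S$ is $k-|S|$. Let $c_d$ be the number of edges of deficit $d$, so $c_d=\binom n{k-d}$ for $0\le d<k$ and $c_d=0$ for $d\ge k$. Since $n+1=qk\ge(q+1)(k-2)$ and $q\ge3$, equation \eqref{eq_ratio} gives
$$c_0=(q-1)c_1,\qquad c_1\ge2c_2,\qquad c_d\ge qc_{d+1}\quad\text{for }d\ge2.$$
In particular,
\begin{equation}\label{eq_tail}
c_4+c_5+c_6+\cdots\le c_3/2.
\end{equation}
Put $O=c_3+c_5+\cdots$ and $E=c_4+c_6+\cdots$, and let $\varepsilon\in\{0,1\}$ be the parity of $k$. Pascal's identity shows that $M_k=c_1+O+\varepsilon$. Define
$$u=c_2+E-qO-(q+1)\varepsilon,\qquad y=u+O+\varepsilon.$$
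Here $c_2+E-qO$ is the sum of the non-negative terms $c_d-qc_{d+1}$ over even $d\ge2$. When $k$ is odd, the term with $d=k-1$ equals $n\ge q+1$. Hence $u\ge0$. Also $u\le c_2+E\le2c_2\le c_1$.

We begin by forming $c_1-u$ bins, each consisting of one $(k-1)$-set and $q-1$ sets of size $k$. This leaves $u$ edges of deficit $1$, $(q-1)u$ edges of deficit $0$, and all edges of larger deficit. The remaining edges have total size $(M_k-c_1+u)n=yn$, and by the choice of $u$ their number is
$$qu+c_2+E+O=(q+1)y.$$
So their total deficit is $k(q+1)y-yn=(k+1)y$. It suffices to distribute them among $y$ new bins so that each receives $q+1$ edges of total deficit $k+1$.

We claim that the remaining edges of deficit other than $0$ and $2$ can be placed so that, in each new bin, the deficits $d$ satisfy
\begin{enumerate}
\item[(a)] $\sum d\le k+1$ and $\sum d\equiv k+1\pmod 2$;
\item[(b)] $\sum(2-d)\le 2q+1-k$.
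\end{enumerate}
This will finish the proof. Indeed, by (a) we can add edges of deficit $2$ until each bin has total deficit $k+1$. As the deficits sum to $(k+1)y$, this takes exactly the available edges of deficit $2$. The sum in (b) has not changed, and for a bin with $m$ edges it now equals $2m-(k+1)$. Thus $m\le q+1$. Finally we add $k$-sets until each bin has $q+1$ edges. As there are $(q+1)y$ edges in all, this takes exactly the available $k$-sets.

To prove the claim, we must place $u+O=y-\varepsilon$ edges of odd deficit, and $E$ edges of even deficit at least $4$.
\begin{enumerate}
\item Suppose $k$ is even. Give each bin one edge of odd deficit. Put the other $E\le c_3$ edges into different bins that hold an edge of deficit $3$. Even deficits are at most $k-2$, so (a) holds. Moreover $\sum(2-d)\le1\le2q+1-k$, which is (b).

\item Suppose $k$ is odd. The total deficit $(k+1)y$ is even, so there is an even number of edges of odd deficit. Sort them by deficit, and pair the first with the last, the second with the second last, and so on. By \eqref{eq_tail}, at least half of them have deficit at most $3$, so every pair has total deficit at most $3+(k-2)$. Give each pair, and each of the other $E$ edges, a bin of its own, and leave any further bins empty. There are enough bins, since $E\le O/2$ by \eqref{eq_tail} and so $(u+O)/2+E\le y$. Then (a) holds.

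The sum in (b) is at most $0$, except that it equals $2$ for a pair of edges of deficit $1$. Since $2q+1-k$ is even and non-negative, we need only exclude such pairs when $k=2q+1$. In that case $k\ge7$, and \eqref{eq_ratio} gives $c_2-qc_3=c_3/(k-2)$. Therefore
$$u\le (c_2-qc_3)+E\le c_3/5+c_3/2\le O.$$
So at most half of the sorted edges have deficit $1$, and no two of these are paired.\qedhere
\end{enumerate}
\end{proof}

\begin{example}
For $n=20$ and $k=7$ we have $q=3$, $O=5035$, $E=1160$, $u=1555$ and $y=6591$. The proof first forms $37205$ bins with deficits $(1,0,0)$, and then the following ones.
$$\begin{array}{c|cccccc}
\text{deficits}&5,1,2,0&3,1,2,2&3,3,2,0&4,2,2,0&6,2,0,0&2,2,2,2\\ \hline
\text{bins}&190&1365&1740&1140&20&2136
\end{array}$$
\end{example}

\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_equiv}}

\noindent{\bf Proof of Theorem \ref{thm_main}:}
Condition \eqref{eq_condition} is necessary by Lemma \ref{lem_nec}. Suppose it holds. By Theorem \ref{thm_reduction} it is enough to find a packing, and Lemmas \ref{lem_zero} and \ref{lem_minus} provide one if $(s+1)q\ge k-1$.

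If $(s+1)q=k-2$, put $h=k-s-1$. Then $n=(q+1)h-1$ and $2\le h\le2q$. So Lemma \ref{lem_minus}, with $h$ and $q+1$ in place of $k$ and $q$, packs the edges of size at most $h$. The larger edges can be packed by themselves. For $s=0$, put the $\binom nk=q\binom{n-1}{k-1}$ sets of size $k$ into bins of $q$ sets each. For $s=1$ we have $\binom nk=(q-1)\binom n{k-1}$, and we give each $(k-1)$-set a bin with $q-1$ sets of size $k$. \qed

\medskip
For completeness we add the argument of \cite{HHM} for larger $k$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm_equiv}:}
The edges of $K_n^{\le k}$ outside $K_n^{\le n-k-1}$ form complementary pairs $\{S,\overline S\}$, and each such pair is a $1$-factor. So a $1$-factorization of $K_n^{\le n-k-1}$ extends to one of $K_n^{\le k}$.

Conversely, take a $1$-factorization of $K_n^{\le k}$ in which as many of these pairs as possible are factors. If $S$ and $\overline S$ lay in different factors $F$ and $F'$, then exchanging the edges of $F\setminus\{S\}$ with the edge $\overline S$ would create one more such factor and destroy none. Hence all the pairs are factors, and the other factors form a $1$-factorization of $K_n^{\le n-k-1}$. \qed

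\section{Concluding Remarks}\label{sec_concluding}
The proof gives slightly more than Theorem \ref{thm_main} in each direction.

\begin{itemize}
\item Suppose the $1$-factors of $K_n^{\le k}$ carry non-negative weights, and the factors containing any given edge have total weight $1$. The proof of Lemma \ref{lem_nec} still applies, with numbers of factors replaced by total weights. So when \eqref{eq_condition} fails there is not even a fractional $1$-factorization, as was also shown in \cite{HHM}.

\item The exchanges in Theorem \ref{thm_reduction} preserve the list of sizes in every bin. Under the hypotheses of Lemma \ref{lem_minus}, we therefore obtain a $1$-factorization in which every factor has $q$ or $q+1$ edges, and all but at most two edges of each factor have size $k$ or $k-2$.
\end{itemize}

\end{document}
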